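\documentclass[oneside, 12pt]{amsart}
\usepackage{amsmath, amssymb, enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\K}{\operatorname{K}}
\newcommand{\SK}{\operatorname{SK}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\G}{\operatorname{G}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Tits}{\mathfrak{G}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rB}{\mathsf{B}}
\newcommand{\rC}{\mathsf{C}}
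\newcommand{\rE}{\mathsf{E}}

\title[On $\K_2$ for Kac--Moody groups]{On $\K_2$ for Kac--Moody groups over principal ideal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Steinberg's presentation of Chevalley groups over $\ZZ$ to Kac--Moody groups.
For a connected simply laced diagram of rank $\geq 3$ without triangles, in particular for $\rE_\ell$ with arbitrary $\ell$, and a principal ideal domain $R$ with $\SK_1(R)=0$,
we show that the Steinberg group is a central extension of the group of $R$-points by a quotient of $\K_2(R)$.
It follows that Tits' group of such a type over $\ZZ$ embeds into the group over $\QQ$.
The proof rests on an amalgamation theorem which is valid over every principal ideal domain.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix and let $R$ be a principal ideal domain with fraction field $K$.
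Tits~\cite{Ti} used generators and relations to define the Steinberg group $\St(A,R)$ and its quotient $\Tits(A,R)$, the simply connected Kac--Moody group (see Definition~\ref{StDef}).
Over a field these groups are well understood. Over $R$ there is also a concrete group of matrices.
Let $V_\ZZ$ be the direct sum of the standard integral forms of the fundamental highest weight modules. Set $V_R=V_\ZZ\otimes R$ and
$$\G(A,R)=\{g\in\Tits(A,K)\mid gV_R=V_R\}.$$
For $A$ of finite type this is the group of $R$-points of the simply connected Chevalley group. As in that case, we define $\K_2(A,R)$ by the exact sequence
\begin{equation}\label{basic} 1\longrightarrow \K_2(A,R)\longrightarrow \St(A,R)\xrightarrow{\ \phi\ } \G(A,R).\end{equation}

To present $\G(A,R)$ one has to know whether $\phi$ is onto, whether its kernel is central, and what this kernel is.
In finite type, centrality was proved by van der Kallen~\cite{Ka} for $\rA_\ell$, $\ell\geq3$, by Sinchuk~\cite{S15} for $\rE_6$, $\rE_7$, $\rE_8$, and finally for all root systems of rank $\geq 3$ in~\cite{LSV}.
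The kernel over $\ZZ$ is known classically~\cite{Mi,Be}.
For infinite root systems the case of a field is settled by Tits~\cite{Ti}, Morita--Rehmann~\cite{MR} and Abramenko--M\"uhlherr~\cite{AM}.

Much less is known for infinite root systems over rings.
Allcock~\cite{Al} and Allcock--Carbone~\cite{AC} found finite presentations of the abstract groups $\Tits(A,\ZZ)$, including the group of type $\rE_{10}$ which is expected to appear in string theory.
These results do not say whether the map $\Tits(A,\ZZ)\to\Tits(A,\QQ)$ is injective.
This injectivity question goes back to Tits. Marquis~\cite{Ma25} answered it for $2$-spherical $A$ and valuation rings, under a mild condition on the residue field.
The surjectivity of $\phi$ over $\ZZ$ is the integrality problem studied in~\cite{ACM}, where it is solved for certain unipotent subgroups.
In untwisted affine type these become questions about Laurent polynomial rings, for which see~\cite{Tu,S24}.
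We know of no irreducible indefinite type for which $\K_2(A,\ZZ)$ had been determined.

Our main result answers all three questions for a class of diagrams containing every $\rE_\ell$.

\begin{thm}\label{centrality}
Suppose that the diagram of $A$ is connected and simply laced, has at least three vertices and contains no triangles. Let $R$ be a principal ideal domain with $\SK_1(R)=0$.
Then $\phi$ is surjective, and $\K_2(A,R)$ is a central subgroup of $\St(A,R)$ and a quotient of $\K_2(R)$.
If $\K_2(R)\to\K_2(K)$ is injective, then $\K_2(A,R)\cong\K_2(R)$.
In particular, $\K_2(\rE_\ell,\ZZ)\cong\ZZ/2$ for all $\ell\geq 6$.
\end{thm}

For $J\subseteq I$ denote by $A_J$ the corresponding principal submatrix. The matrix $A$ is called {\it $m$-spherical} if $A_J$ has finite type whenever $|J|\leq m$.
Thus a simply laced matrix is $3$-spherical exactly when its diagram has no triangles.
Theorem~\ref{centrality} is deduced from the following result, in which the ring is an arbitrary principal ideal domain.

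\begin{thm}\label{amalgam}
Let $R$ be a principal ideal domain. Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
 \item $A$ is simply laced, and $r=2$;
 \item $A$ is $3$-spherical and has no triple bonds, and $r=3$.
\end{enumerate}
Then $\G(A,R)$ is generated by the copies of $\SL_2(R)$ attached to the simple roots, and the natural map
$$\varinjlim_{J\subseteq I,\ |J|\leq r+1}\G(A_J,R)\longrightarrow\G(A,R)$$
is an isomorphism.
\end{thm}

\begin{cor}\label{titsQ}
Let $A$ be indecomposable. Suppose that it is either simply laced and $3$-spherical, or $4$-spherical.
\begin{enumerate}[label=(\alph*)]
 \item The map $\Tits(A,\ZZ)\to\Tits(A,\QQ)$ is injective, and its image is $\G(A,\ZZ)$.
 \item If $R$ is a ring of $S$-integers of a number field and has class number one, then $\G(A,R)$ is finitely presented.
\end{enumerate}
\end{cor}
In particular, the presentation of~\cite{AC} for type $\rE_{10}$ is a presentation of the matrix group $\G(\rE_{10},\ZZ)$.

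The idea of reducing the study of $\K_2$ to an amalgam of groups of small rank is taken from~\cite{S15}.
There the amalgam is a relative Steinberg group, and it serves to prove a local-global principle.
We decompose the matrix group itself, and our argument is geometric.
The twin building of $\Tits(A,K)$ can be reduced modulo every prime of $R$, so a pair of chambers has one codistance for each point of $\operatorname{Spec}R$.
We use all these codistances together as a Morse function and show that the complex of pairs which are opposite at every prime is simply connected.
The descending links involve both halves of the building. Because of this we only need certain complexes in each half to be connected, and that follows from the approximation theorem for $R$.
Filtrations by a single codistance come from~\cite{Ab,AM,MuR}. The gain in connectivity from using both halves appears in~\cite{AM,Wi}, and opposition over a local ring is used in~\cite{Ma25}.

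Section~\ref{prelim} fixes notation and constructs the reduction maps. Section~\ref{geometry} contains the geometric argument.
The results stated above are proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}
From now on $A$ and $r$ are as in Theorem~\ref{amalgam}. Both hypotheses pass to principal submatrices, and both imply that $A$ is $r$-spherical.

\subsection{Steinberg groups and Kac--Moody groups}
Denote by $\Phi$ the set of real roots, by $\alpha_i$ the simple roots and by $W=\langle s_i\mid i\in I\rangle$ the Weyl group, with length function $\ell$.
For $J\subseteq I$ we write $\Phi_J$ and $W_J$ for the corresponding objects attached to $A_J$.

\begin{dfn}[\cite{Ti,MR,Al}]\label{StDef}
For a commutative ring $B$ the group $\St(A,B)$ has generators $x_\alpha(\xi)$, $\alpha\in\Phi$, $\xi\in B$, and relations
\begin{gather*}
 x_\alpha(\xi)x_\alpha(\eta)=x_\alpha(\xi+\eta),\\
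 [x_\alpha(\xi),x_\beta(\eta)]=\prod x_{i\alpha+j\beta}(N_{\alpha\beta ij}\xi^i\eta^j)\quad\text{for prenilpotent pairs }\{\alpha,\beta\},\\
 w_\alpha(u)x_\beta(\xi)w_\alpha(u)^{-1}=x_{s_\alpha\beta}(\pm u^{-\langle\beta,\alpha^\vee\rangle}\xi)\quad\text{for }u\in B^*,
\end{gather*}
where $w_\alpha(u)=x_\alpha(u)x_{-\alpha}(-u^{-1})x_\alpha(u)$. Set $h_i(u)=w_{\alpha_i}(u)w_{\alpha_i}(1)^{-1}$.
The group $\Tits(A,B)$ is the quotient of $\St(A,B)$ by the relations $h_i(u)h_i(v)=h_i(uv)$.
\end{dfn}
The last relation of $\St(A,B)$ shows that this group is generated by the elements $x_{\pm\alpha_i}(\xi)$.
If $\alpha$ and $\beta$ are positive roots with disjoint supports, then $x_\alpha(\xi)$ commutes with $x_{-\beta}(\eta)$.

We use the following standard facts, see~\cite{Ti,Re,Ma18} and~\cite[Ch.~5--8]{AB}.
For a field $F$ the group $G(F)=\Tits(A,F)$ has a twin $BN$-pair with Borel subgroups $B_\pm=T(F)\ltimes U_\pm(F)$, where $T(F)=\prod_i h_i(F^*)$.
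Denote by $\Delta_\pm(F)=G(F)/B_\pm$ the halves of the twin building, by $c_\pm$ their standard chambers and by $\delta\colon\Delta_+(F)\times\Delta_-(F)\to W$ the codistance.
If $c$ runs through a residue of type $J$ and $d$ through a residue of type $J'$, then $\delta(c,d)$ runs through a double coset $W_JwW_{J'}$.
The subgroup $G_J(F)$ generated by the root groups of $\Phi_J$ is isomorphic to $\Tits(A_J,F)$. The parabolic subgroups have Levi decompositions $P_J^\pm=T(F)G_J(F)\ltimes\Rad_J^\pm$.
Here $\Rad^\pm_J\subseteq U_\pm(F)$ contains the root groups of all roots in $\Phi^\pm\setminus\Phi_J$, and $\Rad_J^+\cap P_J^-=1$.

The group $\St(A,B)$ acts on $V_B=V_\ZZ\otimes B$, naturally in $B$, and the action factors through $\Tits(A,B)$.
Let $v_i\in V_\ZZ$ be the highest weight vectors of the summands and let $v_i^*$ be the corresponding coordinate functions.
By the Bruhat decompositions, $B_+$ is the common stabilizer in $G(F)$ of the lines $Fv_i$, and $B_-$ is the common stabilizer of the lines $Fv_i^*$.
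By the Birkhoff decomposition,
\begin{equation}\label{minor}
 \delta(gc_+,hc_-)=1\iff \mu(h^{-1}g)\neq0,\qquad\text{where }\mu(g)=\prod_{i\in I}v_i^*(gv_i).
\end{equation}

For an ideal $\fa$ of a ring denote by $U_J^\pm(\fa)$ the subgroup generated by the elements $x_\alpha(\xi)$ with $\alpha\in\Phi_J^\pm$, $\xi\in\fa$.
The next lemma is the source of the number $r$.

\begin{lemma}\label{generation}
Let $|J|=r$ and let $\fa$ be a principal ideal of a subring of $K$. Then the subgroup $H\leq G(K)$ generated by all $U^-_L(\fa)$, $L\subsetneq J$, contains $U^-_J(\fa^4)$.
\end{lemma}
\begin{proof}
We change the signs of all roots to simplify notation. Only roots with support $J$ have to be considered, so we may assume that $\Phi_J$ has type $\rA_2$, $\rA_3$, $\rB_3$ or $\rC_3$.
In the first two cases there is one such root, and a single commutator gives $x_\alpha(\fa^2)\subseteq H$.

In the last two cases use the standard coordinates. The commutators of $x_{e_1-e_2}$ with $x_{e_2\pm e_3}$ give $x_{e_1\pm e_3}(\fa^2)\subseteq H$.
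The commutator of $x_{e_1-e_3}$ with $x_{e_2+e_3}$ then gives $x_{e_1+e_2}(\fa^3)\subseteq H$. One root remains, and it is obtained from
\begin{align*}
 [x_{e_1-e_2}(a),x_{e_2}(b)]&=x_{e_1}(\pm ab)\,x_{e_1+e_2}(\pm ab^2)&&\text{in type }\rB_3,\\
 [x_{e_1-e_2}(a),x_{2e_2}(b)]&=x_{e_1+e_2}(\pm ab)\,x_{2e_1}(\pm a^2b)&&\text{in type }\rC_3,
\end{align*}
where $a$ generates $\fa$ and $b\in\fa^2$.
\end{proof}

\subsection{Reduction of the twin building}
Write $\Delta_\pm=\Delta_\pm(K)$, and let $M_J^\pm$ be the residue of type $J$ containing $c_\pm$.
The letter $\fp$ always denotes a nonzero prime of $R$, with residue field $k_\fp$. The letter $\nu$ denotes any prime, including $0$.

For $i\in I$ there is an embedding $\varphi_i\colon\SL_2(K)\to G(K)$. Let $\Gamma_J$ be the subgroup generated by $\varphi_j(\SL_2(R))$, $j\in J$, and set $\Gamma=\Gamma_I$.
Since $\SL_2(R_\fp)$ is generated by elementary matrices, $\Gamma$ lies in the image of $\St(A,R_\fp)$ for every $\fp$. Hence $\Gamma\subseteq\G(A,R)$.
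The group $\SL_2(R)$ is transitive on $\mathbb P^1(K)$. By induction on the length of a gallery, $\Gamma_J$ is therefore transitive on the chambers of $M_J^+$ and on those of $M_J^-$.

\begin{lemma}\label{reduction}
There are unique $\St(A,R_\fp)$-equivariant maps $\rho_\fp\colon\Delta_\pm\to\Delta_\pm(k_\fp)$ sending $c_\pm$ to $c_\pm$. They map every residue onto a residue of the same type.
The functions $\delta_0=\delta$ and $\delta_\fp(c,d)=\delta(\rho_\fp c,\rho_\fp d)$ are $\Gamma$-invariant. For all $c\in\Delta_+$ and $d\in\Delta_-$ one has
$$\ell(\delta_\fp(c,d))\geq\ell(\delta_0(c,d)),$$
with equality for almost all $\fp$.
\end{lemma}
\begin{proof}
The group $\St(A,R_\fp)$ is transitive on $\Delta_\pm$. If its element $g$ fixes $c_+\in\Delta_+$, then it multiplies each $v_i$ by a scalar.
This scalar is a unit of $R_\fp$, because $g$ is an automorphism of $V_{R_\fp}$. So $g$ fixes $c_+\in\Delta_+(k_\fp)$. For $\Delta_-$ use $v_i^*$ in place of $v_i$.
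This gives the maps $\rho_\fp$ and the invariance of $\delta_\fp$.
On a standard panel $\rho_\fp$ is the surjection $\mathbb P^1(K)\to\mathbb P^1(k_\fp)$, which implies the claim about residues.

Write $c=gc_+$ and $d=hc_-$ with $g,h\in\St(A,R_\fp)$. By~\eqref{minor}, $\delta_0(c,d)=1$ if and only if $\mu(h^{-1}g)\neq0$, and $\delta_\fp(c,d)=1$ if and only if $\mu(h^{-1}g)$ is a unit of $R_\fp$.
The same two words $g,h$ serve for almost all $\fp$. Thus $\delta_\fp(c,d)=1$ implies $\delta_0(c,d)=1$, and $\delta_0(c,d)=1$ implies $\delta_\fp(c,d)=1$ for almost all $\fp$.

If $\delta_\nu(c,d)\neq1$, then replacing $c$ by a suitable adjacent chamber decreases $\ell(\delta_\nu)$ by one. It changes every other length $\ell(\delta_{\nu'})$ by at most one.
Induction on $\ell(\delta_\fp)$ now gives the stated inequality, and induction on $\ell(\delta_0)$ gives the reverse inequality for almost all $\fp$.
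\end{proof}

If $A_J$ has finite type, then $M_J^+$ is the set of $K$-points of the flag scheme of the Chevalley group of type $A_J$. By equivariance, $\rho_\fp$ restricts to the usual specialization map on it.

\subsection{A Morse lemma}
We identify a poset with its order complex. A map is {\it $1$-connected} if it is bijective on $\pi_0$ and surjective on $\pi_1$.
We use Quillen's fiber lemma~\cite{Qu}: a poset map with contractible fibers is a homotopy equivalence, and one with nonempty connected fibers is $1$-connected.

\begin{lemma}\label{morse}
Let $h$ be a map from a poset $\mathcal P$ to a well-ordered set such that $a\leq b$ implies $h(a)\geq h(b)$. Let $\mathcal P_0$ be the set on which $h$ is minimal.
Suppose that for every $a\notin\mathcal P_0$ the set $\{b\geq a\mid h(b)=h(a)\}$ has a greatest element $m(a)$, and that $\{b>a\mid h(b)<h(a)\}$ is contractible whenever $a\neq m(a)$.
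For $m=m(m)$ set
$$\Lk(m)=\{a<m\mid h(a)=h(m)\}*\mathcal P_{>m}.$$
If all $\Lk(m)$ are connected, then $\mathcal P_0\to\mathcal P$ is $1$-connected. If they are all simply connected, then this map is also injective on $\pi_1$.
\end{lemma}
\begin{proof}
Pass from $\{h<t\}$ to $\{h\leq t\}$ in two steps. First add the elements $a\neq m(a)$ of height $t$. By the fiber lemma this does not change the homotopy type.
The remaining elements $m$ of height $t$ are pairwise incomparable, and adding one of them attaches a cone on $\Lk(m)$. Conclude by van Kampen's theorem and transfinite induction.
\end{proof}

\section{Generic position in the twin building}\label{geometry}
Every statement of this section has a counterpart with $\Delta_+$ and $\Delta_-$ interchanged, which has the same proof. Chambers are regarded as residues of empty type.

\subsection{Generic pairs}
Let $P\subseteq\Delta_+$ and $Q\subseteq\Delta_-$ be residues. Denote by $w_\nu(P,Q)$ the shortest element of the double coset $\delta_\nu(P\times Q)$.
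We call the family $(w_\nu(P,Q))_\nu$ the {\it profile} of $(P,Q)$.
By Lemma~\ref{reduction}, $\ell(w_\fp)\geq\ell(w_0)$, with equality for almost all $\fp$. So we can define the {\it height}
$$h(P,Q)=\Bigl(\ell(w_0),\ \sum_\fp\bigl(\ell(w_\fp)-\ell(w_0)\bigr)\Bigr)\in\mathbb N^2,$$
where $\mathbb N^2$ is ordered lexicographically.
If $P\subseteq M$ and $Q\subseteq N$, then $h(P,Q)\geq h(M,N)$, and equality holds exactly when the two profiles coincide. In this case we say that $(P,Q)$ is {\it generic} in $(M,N)$.

Let $D(P,Q)$ be the set of $i\in I$ such that $\ell(s_iw_\nu)<\ell(w_\nu)$ for some $\nu$. Define $D'(P,Q)$ in the same way using $w_\nu s_i$.
An element of a double coset $W_JwW_{J'}$ is the shortest one exactly when it has no left descent in $J$ and no right descent in $J'$. Hence, if $M$ and $N$ have types $J$ and $J'$, then
\begin{equation}\label{descents}
 (P,Q)\text{ is generic in }(M,N)\iff J\cap D(P,Q)=J'\cap D'(P,Q)=\varnothing.
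\end{equation}

\begin{lemma}\label{local}
Let $M\subseteq\Delta_+$ be a residue of type $J$, where $A_J$ has finite type, and let $d\in\Delta_-$ be a chamber.
After moving $(M,d)$ by an element of $\Gamma$ we have $M=M_J^+$, and there are a finite set $S$ of nonzero primes and elements $g_\fp\in G_J(K)$, $\fp\in S$, with the following property.
A chamber $c\in M$ gives a generic pair $(c,d)$ in $(M,d)$ if and only if $c=uc_+$ with $u\in U_J^-(K)$, where
\begin{enumerate}
 \item $u\in U_J^-(R_\fp)$ for $\fp\notin S$;
 \item $c$ lies in the $\fp$-adically open set $\Omega_\fp=g_\fp U^-_J(R_\fp)c_+$ for $\fp\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w_J$ be the longest element of $W_J$, and let $\rho_0$ be the identity map.
For each $\nu$ the spherical residue $\rho_\nu(M)$ contains a unique chamber $z_\nu$ whose codistance to $\rho_\nu(d)$ has maximal length, namely length $\ell(w_\nu(M,d))+\ell(w_J)$.
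Moreover, $\delta_\nu(c,d)=w_\nu(M,d)$ if and only if $\rho_\nu(c)$ is opposite to $z_\nu$ in $\rho_\nu(M)$, see~\cite[\S\,5.8]{AB}.
Comparing lengths by means of Lemma~\ref{reduction}, we get $z_\fp=\rho_\fp(z_0)$ for all $\fp$ outside a finite set $S$.

We may assume that $z_0=w_Jc_+$. The chambers of $M$ opposite to $z_0$ then form the big cell $U_J^-(K)c_+$.
A point of the flag scheme specializes into the big cell over $k_\fp$ exactly when it is an $R_\fp$-point of that cell. This gives~(1).
For~(2) take a product $g_\fp$ of elements $x_\alpha(\xi)$, $\alpha\in\Phi_J$, $\xi\in R_\fp$, which moves $\rho_\fp(z_0)$ to $z_\fp$.
\end{proof}

We shall use the approximation theorem for $R$: an element of $K$ can be chosen in prescribed nonempty $\fp$-adically open sets for $\fp\in S$ and in $R_\fp$ for all $\fp\notin S$.

\begin{lemma}\label{existence}
Every pair of residues $(M,N)$ contains a generic pair of chambers.
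\end{lemma}
\begin{proof}
If $M$ is a panel and $N$ is a chamber, apply Lemma~\ref{local} and the approximation theorem.
In general choose chambers $c\in M$ and $d\in N$ with $h(c,d)$ minimal.
Suppose that some $i\in D(c,d)$ belongs to the type of $M$, and let $P$ be the panel of type $i$ containing $c$.
Then $h(P,d)<h(c,d)$. By the first case $h(P,d)=h(c',d)$ for some $c'\in P$, a contradiction.
The same argument applies to $D'(c,d)$ and $N$. Now use~\eqref{descents}.
\end{proof}

\subsection{Complexes in one half of the building}
For a residue $M$ denote by $\Res(M)$ the poset of residues properly contained in $M$.
This is the barycentric subdivision of the simplicial building of $M$. By the Solomon--Tits theorem it is connected if $M$ has rank $\geq2$ and simply connected if $M$ has rank $\geq3$.
For residues $M\subseteq\Delta_+$ and $N\subseteq\Delta_-$ set
$$\Op(M,N)=\{P\in\Res(M)\mid (P,N)\text{ is generic in }(M,N)\}.$$

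\begin{lemma}\label{base}
If $M$ has rank $r$ and $d$ is a chamber, then $\Op(M,d)$ is connected.
\end{lemma}
\begin{proof}
We use the notation of Lemma~\ref{local} and call the chambers belonging to $\Op(M,d)$ generic.
By a {\it path of type} $(L_1,\ldots,L_n)$, where $L_t\subsetneq J$, we mean a sequence $c_0,\ldots,c_n$ of chambers of $M$ such that $c_{t-1}$ and $c_t$ lie in one residue of type $L_t$.
By Lemma~\ref{existence} it suffices to join any two generic chambers $c=uc_+$ and $c'=u'c_+$ by a path of generic chambers.

Apply Lemma~\ref{generation} to the unit ideal of $R_\fp$. It shows that for every $\fp\in S$ there is a path from $c$ to $c'$ inside $\Omega_\fp$.
By repeating chambers we can arrange that all these paths have the same type.
The paths of this type which start at $c$ are the $K$-points of a smooth irreducible variety, an iterated bundle whose fibers are flag varieties.
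The paths of the form
\begin{equation}\label{path} c_t=uu_1\cdots u_tc_+,\qquad u_t\in U^-_{L_t}(K),\end{equation}
are the $K$-points of an open subvariety isomorphic to an affine space. They are therefore $\fp$-adically dense among all paths.

Let $\fa$ be a product of powers of the primes in $S$ such that $u'U_J^-(\fa)c_+\subseteq\Omega_\fp$ for all $\fp\in S$.
By the approximation theorem we can choose the elements $u_t$ integral outside $S$ and such that~\eqref{path} is as close as we wish to the chosen path at each $\fp\in S$.
Then all chambers $c_t$ are generic. The element $u'^{-1}uu_1\cdots u_n$ is integral outside $S$ and close to $1$ at the primes of $S$, so we may assume that it lies in $U_J^-(\fa^4)$.
By Lemma~\ref{generation} it is a product of elements of the groups $U_L^-(\fa)$, $L\subsetneq J$.
This yields a path from $c'$ to $c_n$ inside $u'U^-_J(\fa)c_+$, and this set consists of generic chambers.
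\end{proof}

\begin{prop}\label{oneSided}
Let $M\subseteq\Delta_+$ be a residue and let $d\in\Delta_-$ be a chamber.
\begin{enumerate}
 \item If $M$ has rank $\geq r$, then $\Op(M,d)$ is connected.
 \item Suppose that $M$ has rank $\geq r+1$, and let $N\ni d$ be a residue such that $(M,d)$ is generic in $(M,N)$. Then the inclusion $\Op(M,d)\to\Op(M,N)$ is $1$-connected.
\end{enumerate}
In particular, $\Op(M,N)$ is connected for every residue $N$ if $M$ has rank $\geq r+1$.
\end{prop}
\begin{proof}
We use induction on the rank, starting from Lemma~\ref{base}. Let $M$ have type $J$ with $|J|\geq r+1$.
We apply Lemma~\ref{morse} to $\mathcal P=\Res(M)$ and the function $P\mapsto h(P,d)$. Here $\mathcal P_0=\Op(M,d)$.

Let $P\notin\mathcal P_0$ have type $L$. By~\eqref{descents} the set $D=J\cap D(P,d)$ is nonempty, and $m(P)$ is the residue of type $J\setminus D$ containing $P$.
The residues above $P$ of smaller height correspond to the sets $L_1$ with $L\subseteq L_1\subsetneq J$ and $L_1\cap D\neq\varnothing$.
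The map $L_1\mapsto L\cup(L_1\cap D)$ retracts this poset onto the face poset of the simplex with vertex set $D$ if $P\neq m(P)$, and onto that of its boundary if $P=m(P)$.
So Lemma~\ref{morse} applies, and for $m=m(P)$ we have
$$\Lk(m)\cong\Op(m,d)*S^{|D|-2}.$$
This is connected. For $|D|=1$ this is the induction hypothesis, for $|D|=2$ it holds since $\Op(m,d)\neq\varnothing$ by Lemma~\ref{existence}, and for $|D|\geq3$ it is clear.
Since $\Res(M)$ is connected, (1) follows.

For (2) let $J'$ be the type of $N$. The shortest element of $w_\nu(P,d)W_{J'}$ is a prefix of $w_\nu(P,d)$, so it has no left descent in the type of $P$. It is therefore equal to $w_\nu(P,N)$.
Thus the profile of $(P,N)$ is determined by the profile of $(P,d)$.
It follows that the upward closed subposet $\Op(M,N)\subseteq\Res(M)$ contains, together with any $m$, all residues $P\subseteq m$ with $h(P,d)=h(m,d)$.
So Lemma~\ref{morse} applies to this subposet as well, with the same $\mathcal P_0$ and the same links.

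The last claim follows from (1) and (2), because a suitable $d\in N$ exists by Lemma~\ref{existence}.
\end{proof}

\subsection{The complex of opposite pairs}
We call two chambers $c\in\Delta_+$ and $d\in\Delta_-$ {\it $R$-opposite} if $\delta_\nu(c,d)=1$ for all $\nu$. Set
$$Y=\Res(\Delta_+)\times\Res(\Delta_-),\qquad Y_0=\{(P,Q)\in Y\mid h(P,Q)=(0,0)\}.$$
By Lemma~\ref{existence}, $Y_0$ consists of the pairs of proper residues which contain a pair of $R$-opposite chambers.

\begin{thm}\label{simplyConnected}
If $|I|\geq r+2$, then $Y_0$ is connected and simply connected.
\end{thm}
\begin{proof}
The poset $Y$ is simply connected, so it suffices to check the hypotheses of Lemma~\ref{morse} for $Y$ and $h$.

Let $a=(P,Q)\notin Y_0$. Both $D=D(P,Q)$ and $D'=D'(P,Q)$ are nonempty, and $m(a)$ is the pair $(M,N)\geq a$ of types $I\setminus D$ and $I\setminus D'$.
As in the previous proof, the poset of elements above $a$ of smaller height retracts onto a join of two complexes.
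The first is the simplex on $D$ if $P\neq M$, and its boundary if $P=M$. The second is obtained from $D'$, $Q$ and $N$ in the same way.
The join is contractible for $a\neq m(a)$. For $m=(M,N)$ we get
$$\Lk(m)\cong Z*S^{|D|+|D'|-3},$$
where $Z$ is the poset of generic pairs in $(M,N)$ other than $(M,N)$ itself. We have to show that $\Lk(m)$ is simply connected.

This is clear if $|D|+|D'|\geq5$. If $|D|+|D'|=4$, then one of $M$ and $N$ is not a chamber. So $Z$ is nonempty by Lemma~\ref{existence}, which is enough.

In the remaining cases we may assume by symmetry that $|D|=1$, so that $M$ has rank $\geq r+1$. Write $Z$ as the union of the two downward closed subsets
$$Z_+=\{(P,Q)\in Z\mid P\neq M\},\qquad Z_-=\{(P,Q)\in Z\mid Q\neq N\}.$$
The map $(P,Q)\mapsto(P,N)$ retracts $Z_+$ onto a copy of $\Op(M,N)$, so $Z_+$ is connected by Proposition~\ref{oneSided}.
Every element of $Z$ lies above a generic pair of chambers, and such a pair belongs to $Z_+$. Hence $Z$ is connected. This settles the case $|D'|=2$.

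It remains to prove that $Z$ is simply connected if $|D|=|D'|=1$. Now $N$ also has rank $\geq r+1$.
The projection $(P,Q)\mapsto Q$ is a homotopy equivalence from $Z_-$ to the poset $\Op'$ of those $Q\subsetneq N$ for which $(M,Q)$ is generic in $(M,N)$.
This poset is connected by the counterpart of Proposition~\ref{oneSided}.
Restrict the projection to $Z_+\cap Z_-$. Its fiber $\{(P,Q)\mid Q\subseteq Q_0\}$ over $Q_0\in\Op'$ retracts onto a copy of $\Op(M,Q_0)$, which is connected.
Therefore the inclusion $Z_+\cap Z_-\to Z_-$ is $1$-connected. By van Kampen's theorem, $\pi_1(Z_+)\to\pi_1(Z)$ is surjective.

Choose a chamber $d\in N$ such that $(M,d)$ is generic in $(M,N)$. By Proposition~\ref{oneSided}(2), the map
$$\Op(M,d)\to Z,\qquad P\mapsto(P,N),$$
is surjective on $\pi_1$. But the inequalities $(P,N)\geq(P,d)\leq(M,d)$ hold in $Z$, so this map is homotopic to a constant. Thus $\pi_1(Z)=1$.
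\end{proof}

\section{Proof of main results}\label{proofs}
\subsection{Integrality}
The group $\Gamma$ contains $T(R)=\prod_ih_i(R^*)$. Conjugation by Weyl elements shows that $\Gamma_J$ contains $U_J^\pm(R)$.

\begin{lemma}\label{unipotent}
Let $J\subseteq I$. The chambers of $M_J^+$ which are $R$-opposite to $c_-$ form the orbit $U_J^-(R)c_+$, and $U_-(K)\cap\Gamma_J=U_J^-(R)$.
This group is generated by its subgroups $U_L^-(R)$ with $L\subseteq J$, $|L|\leq r-1$. The same holds with the signs interchanged.
\end{lemma}
\begin{proof}
Denote the set of chambers in question by $X_J$. The group $U_-(K)\cap\Gamma_J$ acts on it freely.
So it suffices to show that the groups $U_L^-(R)$ with $L\subseteq J$, $|L|\leq r-1$, generate a subgroup $U'$ which is transitive on $X_J$.

If $|J|\leq r-1$, this follows from the proof of Lemma~\ref{local}, in which now $z_\nu=\rho_\nu(w_Jc_+)$ for all $\nu$.
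Let $|J|\geq r$. By Proposition~\ref{oneSided}(1) and Lemma~\ref{existence}, every chamber of $X_J$ is joined to $c_+$ by a sequence in $X_J$ whose consecutive members lie in one residue of some type $L\subsetneq J$.
If a member is $uc_+$ with $u\in U'$, then the next one lies in $uX_L$. By induction $X_L\subseteq U'c_+$.
\end{proof}

\begin{prop}\label{integrality}
The group $\Gamma$ acts transitively on the pairs of $R$-opposite chambers, with stabilizer $T(R)$. Moreover, $\Gamma=\G(A,R)$.
\end{prop}
\begin{proof}
The group $\Gamma$ is transitive on $\Delta_-$, so transitivity on pairs follows from Lemma~\ref{unipotent} with $J=I$.
An element of $T(K)$ which preserves $V_R$ multiplies every $v_i$ by a unit of $R$. Hence it lies in $T(R)$. This identifies the stabilizer.

Let $g\in\G(A,R)$. Choose $a,b\in\Gamma$ with $gc_+=ac_+$ and $gc_-=bc_-$.
The elements $g^{-1}a\in B_+$ and $b^{-1}g\in B_-$ preserve $V_R$, so they multiply $v_i$ and $v_i^*$, respectively, by units of $R$.
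Therefore $\mu(b^{-1}a)\in R^*$, and the chambers $gc_+$ and $gc_-$ are $R$-opposite by~\eqref{minor}. It follows that $g\in\Gamma\cdot(T(K)\cap\G(A,R))=\Gamma$.
\end{proof}

Applying this to $A_J$ we get $\Gamma_J\cong\G(A_J,R)$.
If $A_J$ has finite type, then the group of $R$-points of the simply connected Chevalley group lies between $\Gamma_J$ and $\G(A_J,R)$, so it coincides with both.

\subsection{The amalgam}
\begin{proof}[Proof of Theorem~\ref{amalgam}]
The claim about generators is Proposition~\ref{integrality}. By induction on $|I|$ it suffices to prove that for $|I|\geq r+2$ the surjection
$$\widehat\Gamma:=\varinjlim_{J\subsetneq I}\Gamma_J\longrightarrow\Gamma$$
is an isomorphism. We regard the groups $\Gamma_J$, $J\subsetneq I$, as subgroups of both $\widehat\Gamma$ and $\Gamma$.

By Proposition~\ref{integrality}, the pairs $(M_J^+,M_{J'}^-)$ with $J,J'\subsetneq I$ span a strict fundamental domain for the action of $\Gamma$ on $Y_0$.
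By Theorem~\ref{simplyConnected} and Tits' lemma~\cite[Ch.~II.12]{BH}, $\Gamma$ is the colimit of their stabilizers $H_{J,J'}$. We lift these stabilizers to $\widehat\Gamma$.

In $\widehat\Gamma$ the groups $h_i(R^*)$ commute with each other and act on each $\varphi_j(\SL_2(R))$ as they do in $\Gamma$, since this can be checked in $\Gamma_{\{i,j\}}$.
So $T(R)$ lifts to $\widehat\Gamma$ and normalizes every $\Gamma_J$.
The subgroup $\Lambda_J=T(R)\Gamma_J\leq\widehat\Gamma$ maps injectively to $\Gamma$. Indeed, it is the product of $\Gamma_J$ and the groups $h_i(R^*)$, $i\notin J$, and $\Gamma_J$ fixes $v_i$ for $i\notin J$.

Fix $J,J'\subsetneq I$ and set $C=J\cap J'$. Let $\widehat H_{J,J'}\leq\widehat\Gamma$ be generated by $\Lambda_C$, $U_J^-(R)$ and $U_{J'}^+(R)$. It maps into $H_{J,J'}$. We claim that this map is bijective.

{\it Surjectivity.} Let $g\in H_{J,J'}$, $c=gc_+$ and $d=gc_-$.
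For every $\nu$ we have $\delta_\nu(c,c_-)\in W_J$ because $c\in M_J^+$, and $\delta_\nu(c,c_-)\in W_{J'}$ because $d\in M_{J'}^-$ is $R$-opposite to $c$.
Hence $\delta_\nu(c,c_-)\in W_C$ for all $\nu$. By Lemma~\ref{existence}, the residue of type $C$ containing $c$ contains a chamber $R$-opposite to $c_-$.
By Lemma~\ref{unipotent} we get $c=u\gamma c_+$ with $u\in U_J^-(R)$ and $\gamma\in\Gamma_C$.
The chamber $(u\gamma)^{-1}d\in M_{J'}^-$ is $R$-opposite to $c_+$, so it equals $u'c_-$ for some $u'\in U_{J'}^+(R)$. Thus $g\in u\gamma u'T(R)$.

{\it Injectivity.} Let $N^-\leq\Gamma_J$ be generated by the $\Lambda_C$-conjugates of $U^-_{J\setminus C}(R)$, and let $N^+\leq\Gamma_{J'}$ be generated by the $\Lambda_C$-conjugates of $U^+_{J'\setminus C}(R)$.

First we check that $U_{J'}^+(R)\subseteq N^+\Lambda_C$. By Lemma~\ref{unipotent} it suffices to consider $x_\beta(\xi)$, where the support of $\beta$ has at most two elements.
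The only nontrivial case is that of a support $\{i,j\}$ with $i\in C$ and $j\in J'\setminus C$.
The group $N^+$ contains the root groups of $\alpha_j$ and $s_i\alpha_j$ over $R$. In type $\rA_2$ there is no other $\beta$.
In type $\rB_2$ there is one more. Its root group is obtained from $[x_{\alpha_i}(1),x_{\alpha_j}(\xi)]$ if $\alpha_i$ is short, and from $[x_{\alpha_i}(\xi),x_{\alpha_j}(1)]$ if $\alpha_i$ is long.
Similarly, $U_J^-(R)\subseteq N^-\Lambda_C$.

Next we show that $N^-$ and $N^+$ commute in $\widehat\Gamma$. The image of $N^\pm$ in $\Gamma$ lies in $\Rad_C^\pm$, so $N^-\subseteq U_J^-(R)$ by Lemma~\ref{unipotent}.
The sets $J$ and $J'\setminus C$ are disjoint. By the same lemma, $U^-_J(R)$ and $U^+_{J'\setminus C}(R)$ are generated by root elements whose supports have at most $r-1$ elements.
Two such generators commute in some $\Gamma_L$ with $|L|\leq 2r-2<|I|$.
Hence $U^+_{J'\setminus C}(R)$ commutes with $N^-$. Since $\Lambda_C$ normalizes $N^-$, so does the whole of $N^+$.

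It follows that $\widehat H_{J,J'}=N^-\Lambda_CN^+$. Suppose that $n^-\lambda n^+$ maps to $1\in\Gamma$.
Then the image of $n^+$ lies in $\Rad_C^+\cap P_C^-=1$, so $n^+=1$ in $\Gamma_{J'}$. Now $n^-\lambda\in\Lambda_J$ has trivial image, so it is trivial. This proves the claim.

The groups $\widehat H_{J,J'}$ increase with $J$ and $J'$, so the inverse maps $H_{J,J'}\to\widehat H_{J,J'}$ are compatible. They define a homomorphism $\Gamma\to\widehat\Gamma$ which is a section of the projection.
Its image contains $\Gamma_{\{i\}}\subseteq\widehat H_{\{i\},\{i\}}$ for every $i$. Hence the section is surjective, and the projection is an isomorphism.
\end{proof}

\subsection{Centrality of $\K_2$ and Tits' question}
\begin{proof}[Proof of Theorem~\ref{centrality}]
The ring $R$ has stable rank at most $2$. We use the following consequences.
Since $\SK_1(R)=0$, the group $\SL_n(R)$ is generated by elementary matrices for $n\geq3$.
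The map $\K_2(\rA_2,R)\to\K_2(\rA_3,R)$ is surjective, and $\K_2(\rA_3,R)\cong\K_2(R)$, see~\cite{ST}.
Also, $\K_2(\rA_3,R)$ is central in $\St(\rA_3,R)$ by~\cite{Ka}.

For a subdiagram $J$ of type $\rA_2$ or $\rA_3$ let $Z_J$ be the image of $\K_2(A_J,R)$ in $\St(A,R)$.
Two edges with a common vertex span a subdiagram of type $\rA_3$, and the three corresponding groups $Z_J$ coincide. Since the diagram is connected, $Z=Z_J$ does not depend on $J$.
Every vertex lies in a subdiagram of type $\rA_3$, so $Z$ commutes with all $x_{\pm\alpha_i}(\xi)$. Thus $Z$ is a central subgroup of $\St(A,R)$, contained in $\K_2(A,R)$, and it is a quotient of $\K_2(R)$.

Set $\overline S=\St(A,R)/Z$. For $J$ of type $\rA_2$ or $\rA_3$ we have $\Gamma_J=\St(A_J,R)/\K_2(A_J,R)$, so there are compatible maps $\Gamma_J\to\overline S$.
Restricting the map of an edge containing $i$, we get a map $\Gamma_{\{i\}}\to\overline S$. It does not depend on the edge, since two such edges span a subdiagram of type $\rA_3$. Denote its image by $S_i$.

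Let $l\neq i$ be a vertex not adjacent to $i$. We claim that $S_i$ and $S_l$ commute.
If $i$ and $l$ have a common neighbor, this holds in a group $\Gamma_J$ of type $\rA_3$.
Otherwise choose edges $\{i,j\}$ and $\{l,m\}$. The group $S_l$ lies in the subgroup generated by $x_{\pm\alpha_l}(\xi)$ and $x_{\pm\alpha_m}(\xi)$, and $m$ is not adjacent to $i$.
So it is enough to see that $S_i$ commutes with $x_{\pm\alpha_k}(\xi)$ whenever $k\neq i$ is not adjacent to $i$.
If $k$ is adjacent to $j$, this holds in $\Gamma_{\{i,j,k\}}$. If not, then $x_{\pm\alpha_k}(\xi)$ commutes with the whole image of $\St(A_{\{i,j\}},R)$.

For $|J|\leq3$ the group $\Gamma_J$ is the direct product of the groups attached to the components of $J$. We have therefore constructed compatible maps $\Gamma_J\to\overline S$ for all such $J$.
By Theorem~\ref{amalgam}(a) they define a map $\G(A,R)\to\overline S$, which is a section of the map induced by $\phi$. Its image contains all $x_{\pm\alpha_i}(\xi)$, so it is an isomorphism.
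Hence $\phi$ is surjective and $\K_2(A,R)=Z$.

For a connected simply laced diagram, the presentation of $\K_2(A,K)$ by symbols given by Morita and Rehmann~\cite{MR} reduces to Matsumoto's presentation of $\K_2(K)$.
So the composite $\K_2(R)\to Z\to\K_2(A,K)\cong\K_2(K)$ is the natural map. If it is injective, then $Z\cong\K_2(R)$.
This applies to $R=\ZZ$, where $\K_2(\ZZ)=\ZZ/2$, see~\cite{Mi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{titsQ}]
For $A$ of finite type both statements are classical: (a) holds by~\cite{Mi,Be}, and (b) by~\cite{BS}.
Otherwise $A$ has no triple bonds and Theorem~\ref{amalgam} applies. All matrices $A_J$ which occur in the colimit have finite type.

Statement (b) follows, because the colimit of a finite diagram of finitely presented groups is finitely presented.
For (a), the compatible maps $\G(A_J,\ZZ)\cong\Tits(A_J,\ZZ)\to\Tits(A,\ZZ)$ define a section $\G(A,\ZZ)\to\Tits(A,\ZZ)$ of the natural map.
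Its image contains the generators $x_{\pm\alpha_i}(\xi)$, so it is an isomorphism.
\end{proof}

\begin{rem}
Our method gives no information on the relations in groups of rank $r+1$ of infinite type, and we do not treat nonprincipal Dedekind domains.
For simply laced diagrams there is only one such type, the triangle $\widetilde{\rA}_2$.
Thus Theorem~\ref{amalgam}(a) reduces Tits' question over $\ZZ$ for all simply laced matrices to this single case.
\end{rem}

\end{document}
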